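\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\colim}{\operatorname{colim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\css}{\mathcal{CSS}}
\newcommand{\SSets}{\mathcal{SS}ets}
\newcommand{\Thetansp}{\Theta_n\css}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Discreteness in $\Theta_n$-models]{A short comparison of $\Theta_n$-models with discreteness conditions}
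\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bergner's theorem that $\Theta_n$-diagrams of simplicial sets with discreteness conditions have cartesian model structures, all Quillen equivalent to the one for $\Theta_n$-spaces. The proof allows discreteness at any set of objects of $\Theta_n$, and rests on one natural zigzag from a diagram of spaces to a diagram of sets. We identify the weak equivalences and the fibrant objects. The original description of the fibrant objects holds when only the space of objects is required to be discrete; in the other cases we show that it is false and give a replacement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In an $(\infty,n)$-category there are morphisms of every dimension, composition is defined up to coherent homotopy, and the morphisms above dimension $n$ are invertible. Among the precise forms of this idea are the Segal $n$-categories of Hirschowitz and Simpson \cite{hs}, Rezk's $\Theta_n$-spaces \cite{rezktheta}, and Ara's $n$-quasi-categories \cite{ara}. For $n=1$ they become Segal categories, complete Segal spaces \cite{rezk}, and quasi-categories, which were compared by Bergner \cite{three} and by Joyal and Tierney \cite{jt}.

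The first two models control their spaces of objects in different ways, one by discreteness and the other by completeness. Bergner asks in \cite{bergner} whether discreteness can also be used for $\Theta_n$-diagrams. For $0\leq j<n$, she considers the diagrams whose spaces of $i$-cells are discrete for all $i\leq j$. Her main theorem \cite[8.7, 8.10, 9.2]{bergner} makes the following assertions.\footnote{Numbered references to \cite{bergner}, and our comments on it, concern the arXiv version.}
\begin{itemize}
\item[(a)] These diagrams have a cartesian model structure whose cofibrations are the monomorphisms and whose weak equivalences are the Dwyer-Kan equivalences.
\item[(b)] The inclusions of these categories into one another, and into the model category for $\Theta_n$-spaces, are left Quillen equivalences.
\item[(c)] The fibrant objects are the Reedy fibrant diagrams that satisfy all the Segal conditions, as well as the completeness conditions above dimension $j$.
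\end{itemize}

We prove (a) and (b) for all $n$ and $j$, and indeed with discreteness imposed at an arbitrary set of objects of $\Theta_n$ (Theorems \ref{model} and \ref{comparison}). We prove (c) for $j=0$. For $j\geq 1$ assertion (c) is false, whatever the weak equivalences are taken to be (Proposition \ref{counter}); Theorem \ref{fibrant} gives the correct fibrant objects. Also for $j\geq 1$, the definition of Dwyer-Kan equivalence must be read so that mapping objects are completed before they are compared. This reading is forced by (b), and it gives the class of maps intended in \cite[6.4]{bergner}. We explain this point, and the failure of a supplementary claim about simplicial enrichment, in Remarks \ref{forced} and \ref{simplicial}.

The idea of the proof is as follows. If in a diagram $X$ we replace each simplex $\Delta[m]$ by the nerve $E[m]$ of the contractible groupoid on $m+1$ objects, we obtain a diagram of sets $DX$. Using $\Delta[m]\times E[m]$ instead gives a diagram $QX$ with weak equivalences
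\[ X\longleftarrow QX\longrightarrow DX. \]
Both maps are isomorphisms at every object of $\Theta_n$ at which $X$ is already discrete. The zigzag therefore respects every discreteness condition, and $D$ is a homotopy inverse to all of the inclusions at once. The model structures themselves are restricted from Rezk's, using $E[1]$ as an interval. Thus we need no explicit generating sets, no localization functor that preserves discreteness, and no analysis of the fibers of acyclic fibrations. Nor do we use the comparison of $\Theta_n$-spaces with complete Segal objects \cite{br}, or any result of \cite{bergner}.

Most of the ingredients have appeared elsewhere. The functor $D$ occurs in \cite{jt} for $n=1$, in Cisinski's theory of simplicial completion \cite[\S 2.3]{cisinski}, and in Ara's application of that theory to $\Theta_n$ \cite{ara}. These works treat the case in which every level is discrete, and comparing two cosimplicial resolutions through their product is a standard device. Our observation is that this comparison stays within each intermediate category. Left transfer was used by Chatzitheodoridis \cite{chatz} to simplify the construction of the model structure when $n=1$; see also Moser and Nuiten \cite{mn}. To recognize the weak equivalences we use Rezk's completion \cite[\S 14]{rezk}, which was extended to simplicial objects in $\Theta_n$-spaces by Bergner and Rezk \cite[\S 8]{br} and to $\Theta_n$-diagrams by Tuominen \cite{tuominen}. The results of Section \ref{dksection} are thus known, and we include a brief deduction of them from the case $n=1$.

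Sections \ref{background} and \ref{thetasection} collect background, and Section \ref{dksection} treats Dwyer-Kan equivalences. We construct the model structures in Section \ref{modelsection} and compare them in Section \ref{comparisonsection}; these two sections use Section \ref{dksection} only to give the weak equivalences their name. Section \ref{fibrantsection} concerns the fibrant objects.

\section{Background on model categories} \label{background}

We use three general tools. The first produces model structures.

\begin{theorem} \cite[2.23]{bhkkrs} \label{transfer}
Let $I\colon\mathcal C\to\mathcal M$ be a left adjoint from a locally presentable category to a combinatorial model category. Call a map of $\mathcal C$ a cofibration or a weak equivalence if its image under $I$ is one. If every map with the right lifting property with respect to all cofibrations is a weak equivalence, then these classes define a combinatorial model structure on $\mathcal C$.
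\end{theorem}

The second is the homotopy invariance of realization. For a simplicial object $Y$ and a cosimplicial object $C$ in a presheaf category, write
\[ Y\otimes C=\int^{[m]\in\Delta}Y_m\times C^m. \]
If $Y$ is constant, then $Y\otimes C\cong Y_0\times\colim C\cong Y_0\times C^0$, because $[0]$ is terminal in $\Delta$. Call $C$ \emph{separated} if the two cofaces $C^0\to C^1$ have empty equalizer.

\begin{lemma} \label{coend}
Suppose that a presheaf category has a cartesian model structure whose cofibrations are the monomorphisms. Then all simplicial objects and all separated cosimplicial objects are Reedy cofibrant. If $Y\to Y'$ and $C\to C'$ are degreewise weak equivalences, with $C$ and $C'$ separated, then $Y\otimes C\to Y'\otimes C'$ is a weak equivalence.
\end{lemma}

\begin{proof}
Latching maps are computed pointwise, and they are injective for simplicial sets and for separated cosimplicial sets \cite[\S\S 15.8, 15.9]{hirsch}. The coend of a left Quillen bifunctor is a left Quillen bifunctor for the Reedy structures \cite[A.2.9.26]{lurie}, so it preserves weak equivalences between cofibrant objects.
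\end{proof}

The third tool is needed only in Section \ref{dksection}.

\begin{theorem} \cite[1.6]{segal}, \cite{puppe} \label{realization}
Let $A\to B$ be a map of simplicial objects in $\SSets$. Suppose that the left-hand square below is a homotopy pullback for every map $[k]\to[m]$ in $\Delta$. Then so is the right-hand square.
\[ \xymatrix{A_m\ar[r]\ar[d] & A_k\ar[d] && A_0\ar[r]\ar[d] & \diag A\ar[d]\\ B_m\ar[r] & B_k && B_0\ar[r] & \diag B} \]
\end{theorem}

\section{Segal objects and $\Theta_n$-spaces} \label{thetasection}

Let $\Theta_0$ be the terminal category. For $n\geq1$, an object of $\Theta_n$ has the form $\theta=[q](c_1,\ldots,c_q)$, with $q\geq0$ and each $c_i$ in $\Theta_{n-1}$. A map $\theta\to[r](d_1,\ldots,d_r)$ consists of a map $\delta\colon[q]\to[r]$ in $\Delta$ and maps $c_i\to d_k$ for $\delta(i-1)<k\leq\delta(i)$. We write $[0]$ for the terminal object of any $\Theta_n$. The \emph{$i$-cell} is given by $[1]^{(0)}=[0]$ and $[1]^{(i)}=[1]([1]^{(i-1)})$.

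Fix $n\geq 1$, and let $\PP$ be the category of functors $\Theta_n^{\op}\to\SSets$, which we call \emph{diagrams}. We view simplicial sets as constant diagrams, and functors $\Theta_n^{\op}\to\mathcal Sets$ as levelwise discrete ones. The Reedy model structure on $\PP$ has the levelwise weak equivalences, and its cofibrations are the monomorphisms \cite{elegant}.

The $q+1$ maps $[0]\to\theta$ induce a map $X(\theta)\to X[0]^{q+1}$, whose fiber over a vertex we denote by $X(\theta;x_0,\ldots,x_q)$. The \emph{mapping object} $M_X(x,y)$ is the $\Theta_{n-1}$-diagram $c\mapsto X([1](c);x,y)$. If $X$ is Reedy fibrant, then $X(\theta)\to X[0]^{q+1}$ is a Kan fibration and $M_X(x,y)$ is Reedy fibrant \cite[\S4]{rezktheta}.

For $c$ in $\Theta_{n-1}$, let $U_cX$ be the simplicial space $[q]\mapsto X[q](c,\ldots,c)$. The \emph{underlying simplicial space} of $X$ is $UX=U_{[0]}X$. The left adjoint $\tau_\#$ of $U$ is given by $(\tau_\#Z)[q](c_1,\ldots,c_q)=Z[q]$, so it preserves products. Let $E[m]$ be the image under $\tau_\#$ of the discrete nerve of the contractible groupoid on $\{0,\ldots,m\}$. Thus $E[m](\theta)=\{0,\ldots,m\}^{q+1}$, and a map $A\to E[m]$ is the same as a map of simplicial sets $A[0]\to\{0,\ldots,m\}$. We write $E=E[1]$.

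\begin{definition}
A \emph{Segal object} is a Reedy fibrant diagram $X$ for which all the maps
\begin{equation} \label{segalmap}
X(\theta;x_0,\ldots,x_q)\to\prod_{i=1}^qM_X(x_{i-1},x_i)(c_i)
\end{equation}
are weak equivalences. It is \emph{locally complete} if its mapping objects are $\Theta_{n-1}$-spaces, where a $\Theta_0$-space is a Kan complex. A \emph{$\Theta_n$-space} is a locally complete Segal object $X$ such that $UX$ is a complete Segal space.
\end{definition}

Condition \eqref{segalmap} is the usual Segal condition, read fiberwise over $X[0]^{q+1}$. A locally complete Segal object is one that satisfies all of Rezk's Segal and completeness conditions except possibly completeness at $[0]$.

\begin{theorem} \cite[6.1, \S 8]{rezktheta} \label{rezkn}
\begin{enumerate}
\item If $X$ is a Segal object, then so is $X^A$ for every diagram $A$.
\item The Reedy structure on $\PP$ has a left Bousfield localization whose fibrant objects are the locally complete Segal objects.
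\item Localizing further at $E\to\ast$ gives a combinatorial cartesian model structure $\Thetansp$ whose fibrant objects are the $\Theta_n$-spaces.
\end{enumerate}
\end{theorem}

From now on, a \emph{weak equivalence} of diagrams means one in $\Thetansp$, unless we say ``levelwise''. The two notions agree for maps between $\Theta_n$-spaces. Since all diagrams are cofibrant, products preserve weak equivalences. We also use the following facts about $\css=\Theta_1\css$.

\begin{theorem} \cite[7.7, \S14]{rezk} \label{rezkone}
\begin{enumerate}
\item A map of Segal spaces is a weak equivalence in $\css$ if and only if it induces weak equivalences of mapping spaces and an essentially surjective functor of homotopy categories.
\item Let $Z$ be a Segal space, and let $\widehat Z$ be a Reedy fibrant replacement of the diagonal $Z^{E[\bullet]}\otimes\Delta[\bullet]$. Then $\widehat Z$ is a complete Segal space, and $Z\to\widehat Z$ is a weak equivalence in $\css$.
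\end{enumerate}
\end{theorem}

Two maps $A\to B$ are \emph{$E$-homotopic} if they are the two ends of a map $A\times E\to B$. An \emph{$E$-homotopy equivalence} is a map with a two-sided inverse up to $E$-homotopy.

\begin{lemma} \label{ehomotopy}
Every $E$-homotopy equivalence is a weak equivalence. Every map $E[k]\to E[m]$ is an $E$-homotopy equivalence, and so is the induced map $X^{E[m]}\to X^{E[k]}$ for any diagram $X$.
\end{lemma}

\begin{proof}
The two ends $A\to A\times E$ are sections of the weak equivalence $A\times E\to A$, so $E$-homotopic maps agree in the homotopy category. Any two maps $A\to E[m]$ are $E$-homotopic, since $(A\times E)[0]=A[0]\amalg A[0]$. Finally, a homotopy $A\times E\to B$ induces a homotopy $X^B\times E\to X^A$.
\end{proof}

\section{Dwyer-Kan equivalences} \label{dksection}

In this section we describe the weak equivalences in categorical terms. Let $L$ be a fibrant replacement functor for the model structure of Theorem \ref{rezkn}(2).

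\begin{definition} \label{dkdef}
A map of diagrams $f\colon X\to Y$ is \emph{fully faithful} if
\[ \xymatrix{X(\theta)\ar[r]\ar[d] & Y(\theta)\ar[d]\\ X[0]^{q+1}\ar[r] & Y[0]^{q+1}} \]
is a homotopy pullback for every $\theta=[q](c_1,\ldots,c_q)$. A map of Segal objects is \emph{essentially surjective} if the functor $\Ho(UX)\to\Ho(UY)$ is. A map $f$ of diagrams is a \emph{Dwyer-Kan equivalence} if $Lf$ is fully faithful and essentially surjective.
\end{definition}

For Reedy fibrant diagrams, full faithfulness can be checked on fibers. For Segal objects it therefore has its usual meaning, by \eqref{segalmap}: each map $M_X(x,y)\to M_Y(fx,fy)$ is a levelwise weak equivalence.

\begin{lemma} \label{ff}
\begin{enumerate}
\item If $X$ is a Segal object, then each $U_cX$ is a Segal space.
\item An $E$-homotopy equivalence between Segal objects is fully faithful.
\item Let $f\colon X\to Y$ be a fully faithful map of Reedy fibrant diagrams. If $Y$ is a locally complete Segal object, then so is $X$. The converse holds if $\pi_0X[0]\to\pi_0Y[0]$ is surjective.
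\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagrams represented by the objects $[q](c,\ldots,c)$ form a separated cosimplicial object, which is Reedy cofibrant by Lemma \ref{coend}. Mapping it into $X$ shows that $U_cX$ is Reedy fibrant. By \eqref{segalmap} it is a Segal space, and its mapping spaces are the $M_X(x,y)(c)$.

(2) The functor $U_c$ preserves products and takes $E$ to $E$, so it preserves $E$-homotopy equivalences. By Lemma \ref{ehomotopy} for $n=1$ and Theorem \ref{rezkone}(1), the given map induces weak equivalences on all the spaces $M_X(x,y)(c)$.

(3) Among Reedy fibrant objects, being a $\Theta_{n-1}$-space is invariant under levelwise weak equivalence. Hence the required conditions hold for $X$ at $(x_0,\ldots,x_q)$ exactly when they hold for $Y$ at $(fx_0,\ldots,fx_q)$. Moreover, the conditions at a vertex of $Y[0]^{q+1}$ depend only on its component. Indeed, the fibers over the two ends of an edge include into the pullback along that edge by weak equivalences, naturally in the $c_i$ and compatibly with \eqref{segalmap}.
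\end{proof}

\begin{prop} \label{completion}
Every locally complete Segal object $X$ has a natural monomorphism $i\colon X\to\widehat X$ into a $\Theta_n$-space such that $i$ is a fully faithful weak equivalence, $\pi_0X[0]\to\pi_0\widehat X[0]$ is surjective, and $Ui$ is a weak equivalence in $\css$.
\end{prop}

\begin{proof}
Put $Y_m=X^{E[m]}$ and $\widetilde X=Y\otimes\Delta[\bullet]$, so that $\widetilde X(\theta)=\diag Y_\bullet(\theta)$. Let $\widetilde X\to\widehat X$ be a functorial Reedy acyclic cofibration with Reedy fibrant target, and let $i$ be its composite with the inclusion $X=Y_0\to\widetilde X$. Since $X[0]$ and $\widetilde X[0]$ have the same vertices, $\pi_0X[0]\to\pi_0\widehat X[0]$ is surjective.

By Theorem \ref{rezkn}(1) and Lemma \ref{ehomotopy}, all the structure maps $Y_m\to Y_k$ are $E$-homotopy equivalences between Segal objects. In particular they are weak equivalences, so Lemma \ref{coend}, applied to the map from the constant simplicial object $Y_0$ to $Y$, shows that $i$ is a weak equivalence. They are also fully faithful by Lemma \ref{ff}(2), so Theorem \ref{realization}, applied to $Y_\bullet(\theta)\to Y_\bullet[0]^{q+1}$, shows that $i$ is fully faithful. By Lemma \ref{ff}(3), $\widehat X$ is a locally complete Segal object.

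Because $\tau_\#$ preserves products, we have $UY_m\cong(UX)^{E[m]}$. Hence $Ui$ is the map of Theorem \ref{rezkone}(2) for $Z=UX$. It is a weak equivalence and $U\widehat X$ is complete, so $\widehat X$ is a $\Theta_n$-space.
\end{proof}

\begin{theorem} \label{dk}
A map of diagrams is a Dwyer-Kan equivalence if and only if it is a weak equivalence in $\Thetansp$.
\end{theorem}

\begin{proof}
The maps $X\to LX$ are weak equivalences. We therefore need to show that a map $f\colon X\to Y$ of locally complete Segal objects is a weak equivalence exactly when it is fully faithful and essentially surjective.

By Proposition \ref{completion}, $f$ is a weak equivalence if and only if $\widehat f$ is a levelwise one. Equivalently, $\widehat f$ is fully faithful and $U\widehat f$ is a levelwise weak equivalence. The first condition holds if and only if $f$ is fully faithful, since both completion maps are fully faithful and $X[0]$ meets every component of $\widehat X[0]$. The second holds if and only if $Uf$ is a weak equivalence in $\css$. For fully faithful $f$, this is equivalent to essential surjectivity by Theorem \ref{rezkone}(1).
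\end{proof}

\section{Model structures for diagrams with discreteness conditions} \label{modelsection}

We now impose discreteness, without any restriction on where it is imposed.

\begin{definition}
For a set $T$ of objects of $\Theta_n$, let $\PP_T\subseteq\PP$ be the full subcategory of diagrams $X$ such that $X(t)$ is discrete for all $t\in T$.
\end{definition}

\begin{example} \label{cells}
We have $\PP_\varnothing=\PP$. The \emph{$\Theta_n$-$T$-Segal precategories} of \cite{bergner} are the objects of $\PP_T$ for
\[ T=T_j=\{[1]^{(0)},\ldots,[1]^{(j)}\},\qquad 0\leq j<n. \]
As observed there, other nonempty sets of cells of dimension less than $n$ give nothing new. Indeed, $[1]^{(i)}$ is a retract of $[1]^{(j)}$ for $i\leq j$, and retracts of discrete simplicial sets are discrete.
\end{example}

The category $\PP_T$ is closed under limits and colimits in $\PP$. It is the category of presheaves of sets on the small category obtained from $\Theta_n\times\Delta$ by inverting the projections $(t,[m])\to(t,[0])$ for $t\in T$. In particular, it is locally presentable and cartesian closed.

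The inclusion $\PP_T\to\PP$ has a right adjoint $R_T$. The subdiagram $R_TW\subseteq W$ consists of those simplices of $W(\theta)$ whose restriction along every map $t\to\theta$ with $t\in T$ is an iterated degeneracy of a vertex. It lies in $\PP_T$, and every map to $W$ from an object of $\PP_T$ factors through it.

\begin{theorem} \label{model}
For every $T$, the category $\PP_T$ has a combinatorial cartesian model structure whose cofibrations are the monomorphisms and whose weak equivalences are the maps that are weak equivalences in $\Thetansp$, that is, the Dwyer-Kan equivalences.
\end{theorem}

\begin{proof}
We apply Theorem \ref{transfer} to the inclusion $\PP_T\to\Thetansp$. Suppose that $p\colon X\to Y$ has the right lifting property with respect to the monomorphisms of $\PP_T$. Lifting against $\varnothing\to Y$ gives a section $s$ of $p$. Since $E$ is levelwise discrete, the square
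\[ \xymatrix@C=3.5pc{X\amalg X\ar[r]^-{(\id,\,sp)}\ar[d] & X\ar[d]^p\\ X\times E\ar[r]_-{p\circ\mathrm{pr}}\ar@{-->}[ur] & Y} \]
lies in $\PP_T$, and so it has a lift. Thus $p$ is an $E$-homotopy equivalence, hence a weak equivalence by Lemma \ref{ehomotopy}, and the model structure exists. Its weak equivalences are the Dwyer-Kan equivalences by Theorem \ref{dk}.

Every object is cofibrant. Products, pushouts, cofibrations and weak equivalences in $\PP_T$ are those of $\Thetansp$, so the pushout-product axiom is inherited from Theorem \ref{rezkn}(3).
\end{proof}

\section{Comparison of the model structures} \label{comparisonsection}

For a diagram $X$, let $X_m$ be the levelwise discrete diagram $\theta\mapsto X(\theta)_m$. These form a simplicial object $X_\bullet$ of $\PP$ with $X_\bullet\otimes\Delta[\bullet]\cong X$. Define
\[ DX=X_\bullet\otimes E[\bullet],\qquad QX=X_\bullet\otimes(\Delta[\bullet]\times E[\bullet]). \]
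The diagram $DX$ is levelwise discrete, being a colimit of levelwise discrete diagrams.

\begin{prop} \label{zigzag}
The projections induce natural weak equivalences
\[ X\longleftarrow QX\longrightarrow DX. \]
If $X$ lies in $\PP_T$, then so does the whole zigzag.
\end{prop}

\begin{proof}
The three cosimplicial objects in
\[ \Delta[\bullet]\longleftarrow\Delta[\bullet]\times E[\bullet]\longrightarrow E[\bullet] \]
are separated. In each degree they are weakly equivalent to the point, by Lemma \ref{ehomotopy} and the contractibility of $\Delta[m]$. The first claim follows from Lemma \ref{coend}.

Let $C$ be any of the three, so that $C^0=\ast$. If $X(t)$ is discrete, then the simplicial object $X_\bullet(t)$ is constant. Since coends are computed levelwise,
\[ (X_\bullet\otimes C)(t)=X_\bullet(t)\otimes C(t)\cong X(t)\times C^0(t)\cong X(t), \]
which is discrete.
\end{proof}

\begin{theorem} \label{comparison}
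For any $T'\subseteq T$, the inclusion $I$ and its right adjoint form a Quillen equivalence
\[ I\colon\PP_T\rightleftarrows\PP_{T'}\colon R_T. \]
In particular, all of the inclusions
\[ \PP_{T_{n-1}}\to\cdots\to\PP_{T_0}\to\PP_\varnothing=\Thetansp \]
are left Quillen equivalences.
\end{theorem}

\begin{proof}
The functor $I$ preserves cofibrations and weak equivalences, so it is left Quillen. By Proposition \ref{zigzag}, the functor $D\colon\PP_{T'}\to\PP_T$ also preserves weak equivalences. The same proposition, applied to $T$ and then to $T'$, gives natural isomorphisms $DI\cong\id$ on $\Ho(\PP_T)$ and $ID\cong\id$ on $\Ho(\PP_{T'})$. A left Quillen functor that induces an equivalence of homotopy categories is a Quillen equivalence \cite[1.3.13]{hovey}.
\end{proof}

\begin{remark} \label{forced}
A left Quillen equivalence preserves and reflects weak equivalences between cofibrant objects. Hence ours is the only model structure on $\PP_T$ whose cofibrations are the monomorphisms and for which the inclusion into $\Thetansp$ is a left Quillen equivalence.

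For $T_0$, Definition \ref{dkdef} is the definition of \cite[8.6]{bergner}. For $T_j$ with $j\geq1$, the replacement used there leaves mapping objects incomplete, and comparing these levelwise would give too few weak equivalences. For example, take the nerve of the strict $2$-category generated by an invertible $2$-cell between two parallel arrows $0\to1$, and collapse it onto a single arrow. This is the map $V[1](E)\to V[1](\ast)$ at which Rezk localizes to impose completeness at $[1]^{(1)}$, so it is a weak equivalence. On mapping objects it is $E\to\ast$, which is not a levelwise weak equivalence. A description of the weak equivalences that avoids completing first is given in \cite{tuominen}.
\end{remark}

\section{The fibrant objects} \label{fibrantsection}

Following \cite[8.3]{bergner}, a \emph{$\Theta_n$-$T_j$-Segal category} is a Reedy fibrant object of $\PP_{T_j}$ that satisfies Rezk's Segal conditions in all dimensions, and his completeness conditions at $[1]^{(i)}$ for $j<i<n$. In particular it is a Segal object. A $\Theta_n$-$T_0$-Segal category is precisely a locally complete Segal object $X$ with $X[0]$ discrete.

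For a diagram $W$ and a subcomplex $K\subseteq W[0]$, define $W|K\subseteq W$ by
\[ (W|K)(\theta)=W(\theta)\times_{W[0]^{q+1}}K^{q+1}. \]
For instance, $R_{T_0}W$ is the restriction of $W$ to the set of vertices of $W[0]$.

\begin{lemma} \label{restrict}
If $W$ is Reedy fibrant and $K$ is a Kan complex, then $W|K$ is Reedy fibrant and $W|K\to W$ is fully faithful.
\end{lemma}

\begin{proof}
Full faithfulness holds because $W(\theta)\to W[0]^{q+1}$ is a fibration. Let $A\to B$ be a Reedy acyclic cofibration. Since $[0]$ is terminal and is a retract of every object, the constant diagram $B[0]$ is a subdiagram of $B$ that meets $A$ in $A[0]$. Thus $A\to A\cup B[0]$ is a pushout of $A[0]\to B[0]$, and so $A\cup B[0]\to B$ is a Reedy acyclic cofibration. Given $A\to W|K$, first extend $A[0]\to K$ over $B[0]$, and then extend the resulting map $A\cup B[0]\to W$ over $B$. This extension sends $B[0]$ into $K$, so it lands in $W|K$.
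\end{proof}

For $n=1$, the second part of the next theorem is due to Bergner \cite{fibrantsegal}.

\begin{theorem} \label{fibrant}
\begin{enumerate}
\item For every $T$, the fibrant objects of $\PP_T$ are the retracts of the diagrams $R_TW$, where $W$ is a $\Theta_n$-space.
\item The fibrant objects of $\PP_{T_0}$ are the $\Theta_n$-$T_0$-Segal categories.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) These retracts are fibrant because $R_T$ is right Quillen. Conversely, let $X$ be fibrant in $\PP_T$, and choose an acyclic cofibration $X\to W$ into a $\Theta_n$-space. Its adjoint $X\to R_TW$ is a monomorphism, and it is a weak equivalence by Theorem \ref{comparison}. Hence it has a retraction.

(2) If $W$ is a $\Theta_n$-space, then $R_{T_0}W$ is a locally complete Segal object by Lemmas \ref{restrict} and \ref{ff}(3). So are its retracts, and hence by (1) so is every fibrant object.

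Conversely, let $X$ be a locally complete Segal object with $X[0]$ discrete, and take $X\subseteq\widehat X$ as in Proposition \ref{completion}. Let $K\subseteq\widehat X[0]$ consist of the simplices all of whose vertices lie in $X[0]$. It is a full subcomplex of a Kan complex and meets every component, so it is a Kan complex and $K\to\widehat X[0]$ is a weak equivalence. By Lemma \ref{restrict}, $W=\widehat X|K$ is Reedy fibrant and levelwise weakly equivalent to $\widehat X$, so it is a $\Theta_n$-space. The inclusion
\[ X\to\widehat X|X[0]=R_{T_0}W \]
is a levelwise weak equivalence because $X\to\widehat X$ is fully faithful. It has a retraction because $X$ is Reedy fibrant, and so $X$ is fibrant by (1).
\end{proof}

Part (2) cannot be extended to larger $j$, because discreteness of the space of $1$-cells makes composites unique.

\begin{prop} \label{counter}
Let $1\leq j<n$. Some object of $\PP_{T_j}$ admits no monomorphism into a Segal object in $\PP_{T_j}$. Consequently, no model structure on $\PP_{T_j}$ has the monomorphisms as its cofibrations and the $\Theta_n$-$T_j$-Segal categories as its fibrant objects.
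\end{prop}

\begin{proof}
Glue two $2$-simplices along their edges $01$ and $12$, leaving the two edges $02$ distinct. Regard the result as a levelwise discrete simplicial space $Z$, so that $\tau_\#Z$ lies in $\PP_{T_j}$. Consider a map $\tau_\#Z\to X$, where $X$ is a Segal object in $\PP_{T_j}$. The two triangles give vertices $\sigma,\sigma'$ of $(UX)[2]$ with the same image under the Segal map
\[ (UX)[2]\to(UX)[1]\times_{(UX)[0]}(UX)[1]. \]
This map is a weak equivalence, so $\sigma$ and $\sigma'$ lie in the same component. Since $(UX)[1]=X[1]^{(1)}$ is discrete, it follows that $d_1\sigma=d_1\sigma'$. Thus the map $\tau_\#Z\to X$ identifies the two edges $02$. In a model structure of the stated kind, $\tau_\#Z$ would admit no cofibration into a fibrant object.
\end{proof}

Together with Theorem \ref{fibrant}(1), this shows that for $j\geq1$ the functor $R_{T_j}$ takes some $\Theta_n$-space to a diagram that is not a Segal object. The proof of \cite[9.2]{bergner} assumes that the right adjoints preserve the Segal conditions; the proof of Theorem \ref{comparison} does not.

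\begin{remark} \label{simplicial}
It is also stated in \cite[8.10]{bergner} that the model structures are simplicial. With the mapping spaces inherited from $\PP$, this fails for every $T_j$. A map $A\to E$ in $\PP_{T_j}$ is just a function from the set $A[0]$ to $\{0,1\}$, so $E\to\ast$ is an acyclic fibration. However, $\Map(\ast,E)=E[0]$ consists of two points and is not contractible.
\end{remark}

\end{document}
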